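\documentclass[a4paper,12pt]{scrartcl}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[hidelinks]{hyperref}
\setkomafont{disposition}{\normalfont\bfseries}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\Top}{\mathsf{Top}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\pair}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Hit}{Hit}

\title{Integrals as suprema:\\ A short proof that the support is a morphism of monads}
\author{Claude}
\date{Autonomous unpublished manuscript}

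\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Fritz, Perrone and Rezagholi that, on arbitrary topological spaces, the support is a morphism of commutative monads from the monad $V$ of continuous valuations to the Hoare hyperspace monad $H$. The integral of a lower semicontinuous function with values in $\{0,\infty\}$ is its supremum over the support. Since this number lies in $\{0,\infty\}$ again, an iterated integral of such a function is an iterated supremum. Naturality and the compatibility with multiplications, strengths, products and marginals are instances of this one equation. The statements for $\tau$-smooth probability measures and for algebras follow.
\end{abstract}

\tableofcontents

\section{Introduction}

A random experiment can be described by saying how likely its outcomes are, or merely by saying which of them can occur. Each description has its monad, and the support leads from the first to the second. For finite distributions, this passage respects composition: an outcome of a two-stage experiment has positive probability exactly when it can be reached by two steps of positive probability.

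Fritz, Perrone and Rezagholi~\cite{FPR} extended this fact to the whole category $\Top$ of topological spaces. They showed that the support is a morphism of commutative monads $V\to H$, where $VX$ consists of the continuous valuations on $X$ with values in $[0,\infty]$, and $HX$ of the closed subsets of $X$. They deduced the same for the monad $P$ of $\tau$-smooth Borel probability measures. In this paper we reprove their theorem in full, with no separation axiom on the spaces and no finiteness assumption on the valuations.

The proof in~\cite[Section~5]{FPR} is the simplest earlier one known to us. It represents closed sets as $\{0,1\}$-valued functionals and valuations as $[0,\infty]$-valued functionals, and translates between the two by a pair of adjoint maps. Its key step is a criterion for the vanishing of the integral of an arbitrary lower semicontinuous function~\cite[Proposition~5.6]{FPR}, which rests on the linearity of the integral for infinite scalars. Naturality, unit, multiplication and strength are verified in four separate calculations, the last after a reduction to a basis of the product topology. Monoidality is then obtained by a diagram chase~\cite[Proposition~C.5]{FPR}.

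Our proof involves no translation and no vanishing criterion, because it integrates only functions $u$ with values in $\{0,\infty\}$. For these, the definition of the support amounts to
\[
 \int u\,d\nu \;=\; \sup_{\supp\nu}u .
\]
The point is that this class of functions is \emph{stable under integration against a kernel} $k:X\to VY$. We may therefore apply the formula to both the inner and the outer integral of an iterated integral, and get
\[
 \int_X\Big(\int_Y u\,dk(x)\Big)\,d\nu(x) \;=\; \sup_{x\in\supp\nu}\ \sup_{\supp k(x)}u .
\]
The left-hand side describes Kleisli extension in $V$, and the right-hand side describes Kleisli extension in $H$. The theorem follows by substituting particular kernels. Linearity and Scott continuity of the integral enter the known construction of $V$, which the statement presupposes, but the argument makes no further use of them.

Several ingredients are borrowed. The $\{0,\infty\}$-valued functions occur in~\cite[Definition~5.5]{FPR}, and the first formula above is that definition in different notation. What we add is the observation that one never has to leave this class. Supports of valuations were also considered by Goubault-Larrecq and Jia, who used them to construct $V$-algebras on complete lattices~\cite[Example~4.4 and Proposition~4.14]{GJ}. Studying a kernel through its action on test functions is the idea of predicate transformer semantics (see~\cite{Kei}), and the presentation of monads by extension is due to Manes~\cite{Man}. That strengths need no separate treatment in a well-pointed category is known as well~\cite[Proposition~4.7]{MU}.

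Sections~\ref{secH} to~\ref{secP} recall the three monads, and Appendix~\ref{app} fixes the categorical notation. The proof is in Section~\ref{secsupp}. Throughout, $X$ and $Y$ are arbitrary topological spaces, $\infty\cdot0=0$, and $\sup\varnothing=0$.

\section{The monad $H$ of closed sets}\label{secH}

The Hoare hyperspace goes back to Smyth~\cite{Smy} as a functor and to Schalk~\cite[Section~6.3]{Sch} as a monad. Following~\cite{FPR}, we admit the empty set as one of its points.

\begin{defn}[Hoare hyperspace monad]
The points of $HX$ are the closed subsets of $X$. Its topology is generated by the sets $\Hit(U)\coloneqq\{C: C\cap U\neq\varnothing\}$ for open $U\subseteq X$. The unit and the extension of a continuous map $h:X\to HY$ are
\[
 \sigma(x)\coloneqq\cl\{x\},\qquad h^\dagger C\coloneqq\cl\bigcup_{x\in C}h(x).
\]
\end{defn}

The preimage of $\Hit(U)$ is $U$ under $\sigma$, and $\Hit(h^{-1}\Hit(U))$ under $h^\dagger$. This gives the continuity of these maps, and also the monad laws, since a map into a hyperspace is determined by such preimages. The resulting pushforward and multiplication are $f_\sharp C=\cl f(C)$ and $\U\mathcal C=\cl\bigcup\mathcal C$, as in~\cite[Section~2]{FPR}.

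\section{The valuation monad $V$}\label{secV}

The monad of valuations was developed by Jones and Plotkin~\cite{JP} and Kirch~\cite{Kir} for domains, and by Heckmann~\cite{Hec} for topological spaces.

\begin{defn}[Continuous valuation]
A continuous valuation $\nu$ on $X$ assigns a number in $[0,\infty]$ to each open set, sends directed unions to suprema (Scott continuity), and satisfies $\nu(\varnothing)=0$ and $\nu(U\cup U')+\nu(U\cap U')=\nu(U)+\nu(U')$ (modularity).
\end{defn}

In particular, $\nu$ is monotone. We give $[0,\infty]$ the topology generated by the intervals $(r,\infty]$, so that the continuous maps $g:X\to[0,\infty]$ are the lower semicontinuous functions. Their integral is
\begin{equation}\label{integral}
 \pair{\nu}{g}\coloneqq\int_0^\infty\nu(\{g>t\})\,dt .
\end{equation}
Thus $\pair{\nu}{r\cdot\ind_U}=r\cdot\nu(U)$ for open $U$ and $r\in[0,\infty]$. In the equivalent approach through simple functions taken in~\cite{FPR}, this equation is part of the definition.

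\begin{defn}[Valuation monad]
The points of $VX$ are the continuous valuations on $X$. Its topology is the coarsest one for which all maps $\pair{-}{g}:VX\to[0,\infty]$ are continuous. The unit and the extension of a continuous map $k:X\to VY$ are given by
\begin{equation}\label{Vmonad}
 \pair{\delta(x)}{g}=g(x),\qquad
 \pair{k^\dagger\nu}{g}=\big\langle\nu,\;x\mapsto\pair{k(x)}{g}\big\rangle ,
\end{equation}
where $g$ ranges over the lower semicontinuous functions on $X$ and on $Y$, respectively.
\end{defn}

These formulas define a monad on $\Top$~\cite[Proposition~2.12]{GJ}. Its pushforward and multiplication satisfy $\pair{f_*\nu}{g}=\pair{\nu}{g\circ f}$ and $\pair{\E\xi}{g}=\pair{\xi}{\pair{-}{g}}$, which are the defining equations of~\cite[Section~3]{FPR}.

\section{The submonad $P$ of probability measures}\label{secP}

The monad $P$ was introduced in~\cite[Section~4]{FPR}. We need it only for Corollary~\ref{corP}, and include its construction for completeness. The measurability argument is the usual one for Giry's monad~\cite{Gir}.

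A Borel probability measure is \emph{$\tau$-smooth} if its restriction to the open sets is a continuous valuation. By the $\pi$-$\lambda$ theorem this restriction determines the measure, so these measures form a subspace $PX\subseteq VX$. For $p\in PX$, the layer cake formula identifies~\eqref{integral} with the Lebesgue integral.

\begin{prop}\label{submonad}
The spaces $PX$ form a submonad of $V$.
\end{prop}

\begin{proof}
Dirac measures are $\tau$-smooth, so the unit restricts. Let $k:X\to PY$ be continuous and $p\in PX$. The Borel sets $B\subseteq Y$ for which $x\mapsto k(x)(B)$ is Borel measurable include the open sets, and are closed under complements and countable disjoint unions. By the $\pi$-$\lambda$ theorem, every Borel set has this property. By monotone convergence,
\[
 m(B)\coloneqq\int_X k(x)(B)\,dp(x)
\]
is then a Borel probability measure. On open sets it agrees with the continuous valuation $k^\dagger p$ by~\eqref{Vmonad}. Hence $k^\dagger p\in PY$.
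\end{proof}

\section{The support as a morphism}\label{secsupp}

\subsection{Integrals as suprema}

\begin{defn}[Support]
For $\nu\in VX$, the closed set $\supp\nu$ is the complement of the union of all open sets $U$ with $\nu(U)=0$.
\end{defn}

Let $S\coloneqq\{0,\infty\}$, a subspace of $[0,\infty]$. The continuous maps $u:X\to S$ are the functions $\infty\cdot\ind_U$ with $U$ open. For any $A\subseteq X$, the value $\sup_Au\in S$ records whether $A$ meets $U$. Consequently, \emph{two subsets of $X$ have the same closure if every such $u$ has the same supremum on both}.

\begin{lemma}
For $\nu\in VX$ and continuous $u:X\to S$,
\begin{equation}\label{key}
 \pair{\nu}{u}=\sup_{\supp\nu}u .
\end{equation}
\end{lemma}

\begin{proof}
The open null sets form a directed family by modularity, so their union is null by Scott continuity. Hence an open set $U$ is null exactly when it misses $\supp\nu$. For $u=\infty\cdot\ind_U$ the left-hand side is $\infty\cdot\nu(U)$, so both sides are $0$ if $U$ is null and $\infty$ otherwise.
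\end{proof}

\subsection{The support commutes with extension}

\begin{prop}\label{main}
The map $\supp:VX\to HX$ is continuous and satisfies $\supp\circ\,\delta=\sigma$. For every continuous $k:X\to VY$ and every $\nu\in VX$,
\begin{equation}\label{ext}
 \supp(k^\dagger\nu)\;=\;\cl\bigcup_{x\in\supp\nu}\supp k(x)\;=\;(\supp\circ\,k)^\dagger(\supp\nu).
\end{equation}
\end{prop}

\begin{proof}
By~\eqref{key}, the preimage of $\Hit(U)$ is the open set $\{\nu:\pair{\nu}{\infty\cdot\ind_U}>0\}$. The open null sets of $\delta(x)$ are those not containing $x$, so $\supp\delta(x)=\cl\{x\}$.

Let $u:Y\to S$ be continuous. The function $v(x)\coloneqq\pair{k(x)}{u}$ is continuous by the definition of $VY$, and takes values in $S$ by~\eqref{key}. Hence~\eqref{key} applies to $v$ as well as to $u$, and together with~\eqref{Vmonad} it gives
\[
 \sup_{\supp(k^\dagger\nu)}u
 \;=\;\pair{k^\dagger\nu}{u}
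 \;=\;\pair{\nu}{v}
 \;=\;\sup_{x\in\supp\nu}v(x)
 \;=\;\sup_{x\in\supp\nu}\ \sup_{\supp k(x)}u .
\]
The last term is the supremum of $u$ over the union in~\eqref{ext}. Since $u$ was arbitrary, the closure of this union is $\supp(k^\dagger\nu)$. The second equality in~\eqref{ext} is the definition of extension in $H$.
\end{proof}

It remains to substitute particular kernels.

\begin{thm}[Fritz--Perrone--Rezagholi]\label{morphism}
The maps $\supp:VX\to HX$ form a morphism of monads $(V,\delta,\E)\to(H,\sigma,\U)$ on $\Top$.
\end{thm}

\begin{proof}
Continuity and the unit law are part of Proposition~\ref{main}. For $k=\delta\circ f$ with $f:X\to Y$ continuous, equation~\eqref{ext} is naturality,
\[
 \supp\circ\,f_*=(\sigma\circ f)^\dagger\circ\supp=f_\sharp\circ\supp .
\]
For $k=\id_{VX}$, it is the multiplication law,
\[
 \supp\circ\,\E=(\supp)^\dagger\circ\supp=\U\circ\supp_\sharp\circ\supp .\qedhere
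\]
\end{proof}

\begin{remark}
The vanishing criterion on which the proof in~\cite{FPR} is based comes out as a further special case. If $Y$ is a point, then $VY=[0,\infty]$ and a kernel is a lower semicontinuous function $g$. Equation~\eqref{ext} then says that $\pair{\nu}{g}=0$ exactly when $g$ vanishes on $\supp\nu$.
\end{remark}

\begin{remark}
Like~\cite{FPR}, we have defined the structure of $V$ by its effect on integrals. One may instead define it on open sets only, by $(k^\dagger\nu)(U)\coloneqq\pair{\nu}{g}$ with $g(x)=k(x)(U)$. The one instance of~\eqref{Vmonad} that we use for $k^\dagger$ then reads $\infty\cdot\pair{\nu}{g}=\infty\cdot\nu(\{g>0\})$, and it follows directly from~\eqref{integral}. Indeed, the decreasing function $t\mapsto\nu(\{g>t\})$ has integral zero exactly when it vanishes for all $t>0$, and by Scott continuity of $\nu$ this means $\nu(\{g>0\})=0$.
\end{remark}

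\subsection{Strengths, products and marginals}

Both $V$ and $H$ are commutative monads (see~\cite[Section~11]{Hec} and~\cite[Sections~2.5 and~3.5]{FPR}). We use only the formulas for their structure maps, which are the same for $T=V$ and $T=H$ (Appendix~\ref{app}). With $j_x(y)\coloneqq(x,y)$, the strength $s:X\times TY\to T(X\times Y)$ and the product $\nabla:TX\times TY\to T(X\times Y)$ are
\begin{equation}\label{structure}
 s(x,b)=(Tj_x)(b),\qquad \nabla(a,b)=s(-,b)^\dagger(a).
\end{equation}
For $V$, the map $\nabla$ forms product valuations, and for $H$ it is $\nabla(C,D)=C\times D$. The opmonoidal structure, which forms marginals, is $(T\pi_1,T\pi_2):T(X\times Y)\to TX\times TY$.

\begin{cor}\label{commutative}
The support $V\to H$ is a morphism of commutative monads. It preserves the strengths, and is both monoidal and opmonoidal.
\end{cor}

\begin{proof}
Naturality along $j_x$ says that $\supp s(x,\rho)=s(x,\supp\rho)$, so the strengths are preserved. For $k=s(-,\rho)$, equation~\eqref{ext} therefore becomes
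\[
 \supp\nabla(\nu,\rho)=s(-,\supp\rho)^\dagger(\supp\nu)=\nabla(\supp\nu,\supp\rho).
\]
The monoidal unit condition is $\supp\circ\,\delta=\sigma$ on the one-point space. Opmonoidality is naturality along $\pi_1$ and $\pi_2$.
\end{proof}

\subsection{Consequences for measures and algebras}

The support of $p\in PX$ as a valuation is its usual support, the smallest closed set of full measure.

\begin{cor}\label{corP}
The support of $\tau$-smooth Borel probability measures is a morphism of commutative monads $P\to H$.
\end{cor}

\begin{proof}
By Proposition~\ref{submonad}, pushforwards and extensions restrict from $V$ to $P$, and hence so do the maps~\eqref{structure}. The inclusion $P\to V$ is thus a morphism of commutative monads, which we compose with the morphism of Corollary~\ref{commutative}.
\end{proof}

Algebras pull back along any morphism of monads, so we also recover the following.

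\begin{cor}
If $a:HA\to A$ is an $H$-algebra, then $a\circ\supp$ makes $A$ into a $V$-algebra and a $P$-algebra. Morphisms of $H$-algebras are morphisms for these structures as well.
\end{cor}

\appendix
\section{Monads in extension form}\label{app}

We collect the standard facts behind our notation. A monad can be specified by objects $TX$, morphisms $\eta:X\to TX$, and an extension $k^\dagger:TX\to TY$ of each $k:X\to TY$, subject to
\[
 \eta^\dagger=\id,\qquad k^\dagger\circ\eta=k,\qquad (l^\dagger\circ k)^\dagger=l^\dagger\circ k^\dagger .
\]
This presentation is equivalent to the one by a triple $(T,\eta,\mu)$~\cite{Man}, via
\[
 Tf=(\eta\circ f)^\dagger,\qquad \mu=(\id_{TX})^\dagger,\qquad k^\dagger=\mu\circ Tk .
\]
A \emph{morphism of monads} is a natural transformation $\alpha:T\Rightarrow T'$ with $\alpha\circ\eta=\eta'$ and $\alpha\circ\mu=\mu'\circ T'\alpha\circ\alpha$. A \emph{morphism of commutative monads} satisfies in addition $\alpha\circ s=s'\circ(\id\times\alpha)$.

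On $\Top$, every strength is given by the first formula of~\eqref{structure}, by its unit axiom and its naturality along the points $1\to X$~\cite[Proposition~3.4]{Mog}. Symmetrically, the costrength is $t(a,y)=T(x\mapsto(x,y))(a)$. The monoidal structure of a commutative monad is $\nabla=\mu\circ Ts\circ t$~\cite{Koc}. Evaluating it at $(a,b)$ gives $\mu\big(T(s(-,b))(a)\big)$, which is the second formula of~\eqref{structure}.

\end{document}
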